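\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\bigskip\noindent{\bf {\em Proof.}}\ }

\begin{document}

\title[Intersections on the Noncommutative Grassmannian]{Intersections on the Noncommutative Grassmannian:\\
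Schubert Calculus in the Ultrapower\\ of an Arbitrary $II_1$-Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Schubert problem on a complex Grassmannian for which the product of the classes is non-zero is shown to be solvable, for arbitrary flags, in the ultrapower of an arbitrary $II_1$-factor. No assumption is made on the intersection number or on the existence of matricial approximants. More generally, if all complex representations of a quiver in a given dimension have a subrepresentation of a certain dimension, the same is true in the ultrapower. Consequences include an eigenvalue theorem for Voiculescu's fully matricial Grassmannian and polynomial formulae for approximate solutions in the large $N$ limit.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}
\label{sec1}

In \cite{V3} Voiculescu constructed a Riemann sphere for noncommuting scalars out of the Grassmannians over the matrix algebras $\fM_n(B)$. In that setting spectral theory becomes a matter of incidence: a point is in the resolvent set of an operator when two submodules are transversal. Over $\bC$, a principal benefit of passing to projective spaces and Grassmannians is that incidence problems acquire solutions. A matrix pencil has an eigenvalue, and Schubert varieties meet whenever the product of their classes is non-zero. The question we take up is whether these existence theorems survive when $\bC$ is replaced by a $II_1$-factor, where the trace gives a meaning to the dimension of an intersection.

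For Schubert varieties the question arose from the work of Bercovici and Li \cite{BL} on eigenvalues of sums. Collins and Dykema \cite{CD} asked whether the intersection problem of every Horn triple is solvable in every finite von~Neumann algebra. Bercovici, Collins, Dykema, Li and Timotin \cite{BCDLT} solved it in every finite factor when the Littlewood--Richardson coefficient equals $1$, and deduced the Horn inequalities. In that case the solution for generic flags is a lattice polynomial in the flags.

Larger coefficients are a different matter, since even over $\bC$ one must then solve equations of higher degree. One problem with coefficient $2$ is equivalent to the invariant subspace problem relative to the factor \cite{BCDLT}, and an approximate solution of it is given in \cite{CD}. For invariant subspaces, Fang and Hadwin \cite{FH}, building on work of Haagerup and Schultz (see \cite{HS}), proved that the difficulty disappears in the ultrapower. This makes the ultrapower the natural place to look for a general theorem. If the flags have matricial approximants, one can solve the problem for the matrices and obtain a solution in a matrix ultraproduct. By \cite{JNVWY} not all factors admit such approximations, and to our knowledge no general result for coefficients larger than $1$ was available.

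The main result, whose proof occupies sections~\ref{sec3}--\ref{sec7}, is in rough form the following.

\head{Fact} Let $M$ be any $II_1$-factor. Suppose that every complex representation of dimension $\delta$ of a finite quiver has a subrepresentation of dimension $\alpha$. Then every representation of the quiver in $M^{\omega}$ on projections of traces $c\delta$, where $c>0$, has a subrepresentation on projections of traces $c\alpha$. In particular, Schubert varieties for any number of arbitrary flags in $M^{\omega}$ have a common point, provided the product of the corresponding classes in the cohomology of the complex Grassmannian is non-zero.

\bigskip
For data in $M$ this means that the problem can be solved in $M$ with an arbitrarily small error in $2$-norm. We do not obtain exact solutions in $M$ itself. Nor do we obtain property $AP_n$ of \cite{CD}, which asks for exact incidences in $M$ with a small error in the dimensions.

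A concrete instance is that for any $d\ge 2$ operators $T_1,\dots,T_d\in M^{\omega}$ there are projections $p,q$ of trace $2/(d+2)$ with $qT_ap=0$ for all $a$. Choosing $p$ first and then $q$ gives only $1/(d+1)$. Another instance concerns the fully matricial Grassmannian: every point of $Gr_n(M^{\omega})$ meets the $n$-fold direct sum of some point of $Gr_1(M^{\omega})$ in dimension at least $1$.

There is no fundamental class or degree to appeal to in a $II_1$-factor, and the proof is variational. We minimize the error in the equations, measured by an energy with two quartic terms. If the error at the minimum is non-zero, it is a Lagrange multiplier, and the second variation shows that this multiplier survives formal deformations of the sub- and quotient representations, up to arbitrarily small corrections. We deform in the direction of a finite-dimensional pair at which the classical problem is transversal. A count of von~Neumann dimensions in the coarse bimodule then gives a contradiction.

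Several ingredients are borrowed. Using the second variation in complex directions to find zeros of a section goes back to the Morse-theoretic proofs of Lefschetz theorems (\cite{AF}, \cite{Bo}, \cite{G}). The linear map which expresses transversality is the one used by Schofield \cite{S} and, for Schubert problems, by Belkale \cite{Be}. Free elements in the ultrapower are provided by Popa's theorem (\cite{P1}, \cite{P2}), and they play a role also in \cite{FH}. Descent along negative directions of the Hessian is used for random polynomial systems in \cite{MS}.

There are nine sections and an appendix. Section~\ref{sec2} collects facts about ultrapowers and dimension. In section~\ref{sec3} we state the theorem and reduce it to a problem about zero corners. The energy is introduced in section~\ref{sec4} and its second variation is the subject of section~\ref{sec5}. The formal deformation is constructed in section~\ref{sec6}, and section~\ref{sec7} concludes the proof. Section~\ref{sec8} contains the applications to Schubert varieties, to zero corners and to the fully matricial Grassmannian. In section~\ref{sec9} we turn to the large $N$ limit. The Appendix treats the case of matrices, where the argument is shorter and shows that the energy has no local minima other than its zeros.

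\section{Preliminaries}
\label{sec2}

\subsection{}
\label{sec2.1} Throughout, $M$ is a $II_1$-factor, $\omega$ is a free ultrafilter on $\bN$ and $\cM=M^{\omega}$, with trace-state $\tau$ and norm $\|x\|_2=\tau(x^*x)^{1/2}$. We use two properties of the $II_1$-factor $\cM$.

The first comes from the usual diagonal argument. Let $y$ be a finite tuple in $\cM$ and $(x^{(m)})_{m\in\bN}$ a bounded sequence of tuples. There is a tuple $x$ in $\cM$ such that, along a subsequence, $\tau(F(x^{(m)},y))\to\tau(F(x,y))$ for every $*$-polynomial $F$. Polynomial identities and bounds on norms of polynomials which hold for all the $x^{(m)}$ then hold for $x$.

The second is Popa's theorem (\cite{P1}, \cite{P2}): if $\cN\subset\cM$ is a von~Neumann subalgebra with separable predual, there is a Haar unitary in $\cM$ which is free from $\cN$.

\subsection{}
\label{sec2.2} If $(\cN,\tau)$ is a tracial von~Neumann algebra, $\cU(\cN)$ denotes the $*$-algebra of affiliated operators. It is a topological algebra for convergence in measure, $\cN$ is dense in it, and convergence in $L^2(\cN)$ implies convergence in measure \cite{N}.

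A rectangular matrix $\Phi$ over $\cU(\cN)$ acts on columns. Its kernel and range are right modules of the form $p\,\cU(\cN)^m$, with $p\in\fM_m(\cN)$ a projection, and the dimension of such a module is $(\Tr\otimes\tau)(p)$. The dimensions of kernel and range add up to that of the domain (see \cite[Ch.~8]{L}). The dimension of the range is denoted $\rk\Phi$. It is lower semicontinuous for convergence in measure. Indeed $\rk\Phi$ is the length of the interval on which the singular value function $\mu_t(\Phi)$ is positive, and $\mu_{s+t}(\Phi)\le\mu_s(\Phi')+\mu_t(\Phi-\Phi')$.

\subsection{}
\label{sec2.3} Let $\cN\subset\cM$ have separable predual. Put $\cU=\cU(\cN)$ and $\cK=\cU(\cN\,\overline{\otimes}\,\cN^{op})$. The formula
\[
a\xi b=(a\otimes 1)(1\otimes b^{op})\xi
\]
makes $\cK$ a $\cU$-bimodule, the affiliated version of the coarse bimodule. The maps $a\to a\otimes1$ and $b\to 1\otimes b^{op}$ are continuous in measure. Both actions commute with right multiplication in $\cK$, so that \ref{sec2.2} applies, and for projections $e,f\in\cN$ we have
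\[
\dim(e\cK f)=\tau(e)\tau(f).
\]
An {\em elementary map} is a matrix whose entries are finite sums of maps $\xi\to a\xi b$ with $a,b\in\cN$. It acts on columns over any $\cN$-bimodule.

\head{Lemma} {\em Let $e_l,f_l\in\cN$ be finitely many projections. An elementary map which is injective on $\bigoplus_l e_lL^2(\cM)f_l$ is injective on $\bigoplus_l e_l\cK f_l$.}

\pf If $u\in\cM$ is a Haar unitary free from $\cN$, then $a\otimes b^{op}\to aub$ extends to an isometric $\cN$-bimodule map of $L^2(\cN\,\overline{\otimes}\,\cN^{op})$ into $L^2(\cM)$. Hence the elementary map, viewed as a matrix over $\cN\,\overline{\otimes}\,\cN^{op}$ restricted to $\bigoplus_l e_l\otimes f_l^{op}$, has kernel projection zero.\qed

\section{The subrepresentation theorem and its reduction to zero corners}
\label{sec3}

\subsection{The statement}
\label{sec3.1}

Let $\Gamma$ be a finite quiver, with loops and cycles allowed. The source and target of an arrow $a$ are $s(a)$ and $t(a)$. Let $\delta=(\delta_v)$ and $\alpha=(\alpha_v)$ be integers indexed by the vertices, with $\delta_v\ge1$ and $0\le\alpha_v\le\delta_v$. A complex representation of dimension $\delta$ is a family of linear maps $T_a:\bC^{\delta_{s(a)}}\to\bC^{\delta_{t(a)}}$. A subrepresentation of dimension $\alpha$ is a family of subspaces $V_v\subset\bC^{\delta_v}$ of dimensions $\alpha_v$ with $T_aV_{s(a)}\subset V_{t(a)}$.

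Following \cite{S} we write $\alpha\hookrightarrow\delta$ if every complex representation of dimension $\delta$ has a subrepresentation of dimension $\alpha$. The representations which have one form a Zariski closed set, because Grassmannians are projective. So it suffices to check the condition on a non-empty open set of representations.

\head{Theorem} {\em Assume $\alpha\hookrightarrow\delta$ and let $c>0$. Let $h_v\in\cM$ be projections with $\tau(h_v)=c\delta_v$ and let $T_a\in h_{t(a)}\cM h_{s(a)}$. Then there are projections $p_v\le h_v$ in $\cM$ such that
\[
\tau(p_v)=c\alpha_v\quad\mbox{and}\quad (h_{t(a)}-p_{t(a)})T_ap_{s(a)}=0
\]
for all $v$ and $a$. If the $h_v$ and $T_a$ are in $M$ and $\varepsilon>0$, there are projections $p_v\le h_v$ in $M$ with these traces such that $\|(h_{t(a)}-p_{t(a)})T_ap_{s(a)}\|_2<\varepsilon$ for all $a$.}

\bigskip
The second assertion follows from the first by lifting projections from $(h_vMh_v)^{\omega}$.

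\subsection{}
\label{sec3.2} It suffices to prove the theorem for {\em bipartite} quivers, in which the vertices are divided into sources and sinks and every arrow goes from a source to a sink. Indeed, replace each vertex $v$ by a source $v'$ and a sink $v''$, both carrying the numbers $\delta_v,\alpha_v$. Let $a$ go from $s(a)'$ to $t(a)''$, and add an arrow $v'\to v''$ for each $v$. A complex representation in which the added arrows are invertible amounts to a representation of $\Gamma$, so the hypothesis holds for the new quiver. In $\cM$ we represent the arrow $v'\to v''$ by $h_v$. A solution then has $p_{v'}\le p_{v''}$, and the traces being equal, $p_{v'}=p_{v''}$.

{\em Until the end of section~{\em\ref{sec7}} the quiver is bipartite. The letter $i$ denotes a source and $j$ a sink, and in a term which involves an arrow $a$ it is understood that $i=s(a)$ and $j=t(a)$.} We put
\[
r_i=\alpha_i,\qquad r_j=\delta_j-\alpha_j,\qquad r'_v=\delta_v-r_v .
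\]

\subsection{Transversality}
\label{sec3.3}

For families $A=(A_a)$ and $B=(B_a)$ of matrices or operators, define
\[
D_{A,B}(x,y)=(B_ax_i+y_jA_a)_a ,
\]
where $x=(x_i)$ and $y=(y_j)$. The hypothesis $\alpha\hookrightarrow\delta$ will be used only through the following standard fact (compare \cite{S}).

\head{Lemma} {\em There are complex matrices $A^0_a\in\fM_{r'_j,r_i}$ and $B^0_a\in\fM_{r_j,r'_i}$ such that
\[
D_{A^0,B^0}:\bigoplus_i\fM_{r'_i,r_i}\oplus\bigoplus_j\fM_{r_j,r'_j}\to\bigoplus_a\fM_{r_j,r_i}
\]
is surjective.}

\pf The pairs formed by a representation and a subrepresentation make up a vector bundle over a product of Grassmannians. Its projection to the space of representations is onto, so by Sard's theorem the differential is onto at some point. At this point choose bases in which
\[
T_a=\bpm A^0_a&*\\0&B^0_a\epm ,
\]
the subrepresentation being given by the first blocks of coordinates. Nearby subspaces $V_i$ are the ranges of $\binom{1}{x_i}$, and nearby $V_j$ are the kernels of $(y_j\ \ 1)$. Differentiating $(y_j\ \ 1)T_a\binom{1}{x_i}=0$ we see that, for a tangent vector $(\dot T,x,y)$, the lower left block of $\dot T_a$ is $-(B^0_ax_i+y_jA^0_a)$. Since $\dot T$ can be arbitrary, the lemma follows.\qed

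\subsection{}
\label{sec3.4} We shall solve a slightly smaller problem exactly.

\head{Proposition} {\em If $0<b<c$, there are projections $e_v\le h_v$ in $\cM$ with $\tau(e_v)=br_v$ such that $e_jT_ae_i=0$ for all $a$.}

\bigskip
This implies the theorem. Letting $b\uparrow c$ and using \ref{sec2.1} we get the same conclusion for $b=c$, and we then take $p_i=e_i$ and $p_j=h_j-e_j$. The number $b$ is fixed in sections~\ref{sec4}--\ref{sec7}, where the proposition is proved.

\section{The energy and its minimum}
\label{sec4}

\subsection{}
\label{sec4.1} For families $P=(P_a)$ and $Q=(Q_a)$ in $\cM$ put
\[
\gamma_i(P)=\sum_{s(a)=i}P_a^*P_a,\qquad \rho_j(Q)=\sum_{t(a)=j}Q_aQ_a^* .
\]
Let $m$ be the number of arrows and fix $K>0$ so that $m(\max_a\|T_a\|+K)<K^3$. We consider triples $(e,P,Q)$ in which $e_v\le h_v$ are projections of trace $br_v$, the operators $P_a,Q_a$ are in $e_j\cM e_i$, and $\|\gamma_i(P)\|\le K^2$, $\|\rho_j(Q)\|\le K^2$. The {\em energy} of a triple is
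\[
\cE=\sum_a\|e_jT_ae_i-P_a-Q_a\|_2^2+\frac12\sum_i\tau(\gamma_i(P)^2)+\frac12\sum_j\tau(\rho_j(Q)^2).
\]
By \ref{sec2.1} the minimum of $\cE$ is attained. {\em We fix a minimizing triple} and put
\begin{gather*}
e'_v=h_v-e_v,\qquad R_a=e_jT_ae_i,\qquad A_a=e'_jT_ae_i,\qquad B_a=e_jT_ae'_i,\\
Y_a=R_a-P_a-Q_a,\qquad \Lambda_a=Y_a^* .
\end{gather*}
Our aim is to show that $R=0$.

\subsection{Lemma}
\label{sec4.2} {\em The bounds on $P$ and $Q$ are strict at the minimum, and
\begin{equation}
\label{euler}
Y_a=P_a\gamma_i(P)=\rho_j(Q)Q_a .
\end{equation}}

\pf Fix $i$ and let $X$ be the column with entries $R_a-Q_a$, $s(a)=i$. Then $\|X\|<K^3$. As a function of the column $C=(P_a)_{s(a)=i}$, the energy is, up to a constant,
\[
\|X-C\|_2^2+\tfrac12\tau((C^*C)^2).
\]
This function is strictly convex, and its critical points are the solutions of $C+CC^*C=X$. Let $X=w|X|$ be the polar decomposition and $\varphi$ the inverse of the function $t\to t+t^3$. Then $C=w\varphi(|X|)$ is a solution and $\|C\|\le\|X\|^{1/3}<K$. It is therefore the minimizer. The argument for $Q$ is the same, with rows instead of columns.\qed

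\subsection{}
\label{sec4.3} Let $k_i\le e_i$ be the support of $\gamma_i(P)$ and $k_j\le e_j$ the support of $\rho_j(Q)$. By \eqref{euler},
\begin{equation}
\label{supp}
\sum_{s(a)=i}\Lambda_a\Lambda_a^*=\gamma_i(P)^3,\qquad \sum_{t(a)=j}\Lambda_a^*\Lambda_a=\rho_j(Q)^3,\qquad \Lambda_a=k_i\Lambda_ak_j .
\end{equation}
If $k_i=0$ for all sources $i$, then $\Lambda$, $P$ and $Q$ vanish, and so does $R$. Thus {\em it suffices to prove that all $k_i$ are zero.}

We also record two inequalities:
\begin{equation}
\label{pos}
\sum_{s(a)=i}Y_a^*R_a\ge\sum_{s(a)=i}Y_a^*Y_a,\qquad \sum_{t(a)=j}R_aY_a^*\ge\sum_{t(a)=j}Y_aY_a^* .
\end{equation}
Indeed, by \eqref{euler} the differences between the two sides are, respectively,
\[
\gamma_i(P)^2+\sum_{s(a)=i}Q_a^*\rho_j(Q)Q_a\quad\mbox{and}\quad \rho_j(Q)^2+\sum_{t(a)=j}P_a\gamma_i(P)P_a^* .
\]

\section{The second variation}
\label{sec5}

\subsection{}
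\label{sec5.1} A pair of families $P'_a,Q'_a\in e_jL^2(\cM)e_i$ will be called {\em flat} if, for all $a,i,j$,
\[
P'_ak_i=0,\qquad\sum_{s(a)=i}P_a^*P'_a=0,\qquad k_jQ'_a=0,\qquad\sum_{t(a)=j}Q'_aQ_a^*=0 .
\]
The purpose of the quartic terms is that moving $P$ and $Q$ in a flat direction does not change these terms to second order.

\head{Lemma} {\em We have
\begin{equation}
\label{first}
\sum_{s(a)=i}\Lambda_aB_a=0,\qquad\sum_{t(a)=j}A_a\Lambda_a=0 .
\end{equation}
Moreover, if $x_i\in e'_iL^2(\cM)e_i$, $y_j\in e_jL^2(\cM)e'_j$ and $(P',Q')$ is flat, then
\begin{equation}
\label{second}
\sum_a\left(\|x_i\Lambda_a\|_2^2+\|\Lambda_ay_j\|_2^2\right)\le\sum_a\|B_ax_i+y_jA_a-P'_a-Q'_a\|_2^2 .
\end{equation}}

\pf Flatness says that each column $(P'_a)_{s(a)=i}$ is annihilated on the left and on the right by the two support projections of the corresponding column of $P$, and similarly for the rows of $Q'$. Hence the bounded flat pairs are dense among all flat pairs, and we may assume that $x,y,P',Q'$ are bounded.

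For small $t\in\bC$ define unitaries in $h_i\cM h_i$ and $h_j\cM h_j$ by
\[
u_i=\exp(tx_i-\bar tx_i^*),\qquad u_j^*=\exp(ty_j-\bar ty_j^*).
\]
By Lemma~\ref{sec4.2} the triple
\[
u_ve_vu_v^*,\qquad u_j(P_a+tP'_a)u_i^*,\qquad u_j(Q_a+tQ'_a)u_i^*
\]
satisfies the constraints. Let $\cE(t)$ be its energy. By flatness
\[
\gamma_i(P+tP')=\gamma_i(P)+|t|^2\gamma_i(P')\quad\mbox{and}\quad\gamma_i(P')\gamma_i(P)=0,
\]
and likewise for $\rho_j$. So the quartic terms change by $O(|t|^4)$. With $\xi=D_{A,B}(x,y)$ we have
\[
e_ju_j^*T_au_ie_i=R_a+t\xi_a+t^2y_jT_ax_i-\tfrac12|t|^2(R_ax_i^*x_i+y_jy_j^*R_a)+O(|t|^3).
\]
Therefore
\begin{align*}
\cE(t)-\cE(0)&=2\Re\sum_a\tau\left(t\Lambda_a(\xi_a-P'_a-Q'_a)+t^2\Lambda_ay_jT_ax_i\right)\\
&\quad+|t|^2\sum_a\|\xi_a-P'_a-Q'_a\|_2^2\\
&\quad-|t|^2\Re\sum_a\tau\left(Y_a^*R_ax_i^*x_i+R_aY_a^*y_jy_j^*\right)+O(|t|^3),
\end{align*}
and this is $\ge0$. The term linear in $t$ must vanish. For $P'=Q'=0$ this says that $\sum_a\tau(\Lambda_a(B_ax_i+y_jA_a))=0$ for all $x,y$, which is \eqref{first}. Averaging over the argument of $t$ shows that the coefficient of $|t|^2$ is $\ge0$. Together with \eqref{pos} this gives \eqref{second}.\qed

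\subsection{}
\label{sec5.2} For a bimodule $\cH$, let $\Theta$ be the map defined on
\[
\bigoplus_ie'_i\cH k_i\oplus\bigoplus_jk_j\cH e'_j
\]
which sends $(x,y)$ to the three families
\begin{equation}
\label{theta}
k_j(B_ax_i+y_jA_a)k_i,\qquad\sum_{s(a)=i}\Lambda_ay_jA_a,\qquad\sum_{t(a)=j}B_ax_i\Lambda_a ,
\end{equation}
indexed by the arrows, the sources and the sinks respectively.

\head{Proposition} {\em For $\cH=L^2(\cM)$ the map $\Theta$ is injective.}

\pf Assume $\Theta(x,y)=0$ and let $\xi=D_{A,B}(x,y)$. In view of \eqref{first} we have
\[
k_j\xi_ak_i=0,\qquad\sum_{s(a)=i}\Lambda_a\xi_a=0,\qquad\sum_{t(a)=j}\xi_a\Lambda_a=0 .
\]
By \eqref{euler}, $\Lambda_a=\gamma_i(P)P_a^*=Q_a^*\rho_j(Q)$. Since $P_a^*=k_iP_a^*$ and $Q_a^*=Q_a^*k_j$, the factors $\gamma_i(P)$ and $\rho_j(Q)$ can be cancelled. So for any family $\eta$,
\[
\sum_{s(a)=i}\Lambda_a\eta_a=0\Rightarrow\sum_{s(a)=i}P_a^*\eta_a=0,\qquad
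\sum_{t(a)=j}\eta_a\Lambda_a=0\Rightarrow\sum_{t(a)=j}\eta_aQ_a^*=0 .
\]
It follows that $P'_a=\xi_a(e_i-k_i)$ and $Q'_a=\xi_ak_i$ form a flat pair. Their sum is $\xi$, so \eqref{second} gives $x_i\Lambda_a=0$ and $\Lambda_ay_j=0$ for all $a$. By \eqref{supp} this means $x_ik_i=0$ and $k_jy_j=0$, that is $(x,y)=0$.\qed

\section{The formal deformation of the multiplier}
\label{sec6}

In this section $\cN\subset\cM$ is any von~Neumann subalgebra with separable predual containing the $h_v$, the $T_a$ and the minimizing triple. The algebra $\cU$ and the bimodule $\cK$ are those of \ref{sec2.3}. We show that the equations \eqref{first} remain solvable when $A$ and $B$ are deformed.

\subsection{The transpose of $\Theta$}
\label{sec6.1}

Let
\[
\cD=\bigoplus_ik_i\,\cU e'_i\oplus\bigoplus_je'_j\,\cU k_j .
\]
For $Z_a\in k_i\,\cU k_j$ and $g_v\in e_v\,\cU e_v$ define an element of $\cD$ by
\[
\Theta'(Z,g)=\Big(\sum_{s(a)=i}(Z_a+\Lambda_ag_j)B_a\ ;\ \sum_{t(a)=j}A_a(Z_a+g_i\Lambda_a)\Big).
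\]
For $A'_a\in e'_j\,\cU e_i$ and $B'_a\in e_j\,\cU e'_i$ define another element of $\cD$ by
\[
S(A',B')=\Big(\sum_{s(a)=i}\Lambda_aB'_a\ ;\ \sum_{t(a)=j}A'_a\Lambda_a\Big).
\]

\head{Lemma} {\em For the topology of convergence in measure, $\Theta'$ has dense range in $\cD$ and $S$ has a continuous linear right inverse.}

\pf Pair $w=(w_i;w_j)$ with $x_i\in e'_iL^2(\cN)k_i$ and $y_j\in k_jL^2(\cN)e'_j$ by $\sum_i\tau(w_ix_i)+\sum_j\tau(y_jw_j)$. For bounded $Z$ and $g$, the pairing of $\Theta'(Z,g)$ with $(x,y)$ equals
\[
\sum_a\tau(Z_a(B_ax_i+y_jA_a))+\sum_a\tau(g_i\Lambda_ay_jA_a)+\sum_a\tau(g_jB_ax_i\Lambda_a).
\]
If this vanishes for all $Z$ and $g$, then $\Theta(x,y)=0$, and $(x,y)=0$ by Proposition~\ref{sec5.2}. So these $\Theta'(Z,g)$ are $L^2$-dense in the square integrable part of $\cD$, hence dense in measure in $\cD$.

By \eqref{supp}, a right inverse of $S$ is given by
\[
B'_a=\Lambda_a^*\gamma_i(P)^{-3}w_i,\qquad A'_a=w_j\rho_j(Q)^{-3}\Lambda_a^* ,
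\]
the inverses being taken in $k_i\,\cU k_i$ and $k_j\,\cU k_j$.\qed

\subsection{Proposition}
\label{sec6.2} {\em Let $A^1_a\in e'_j\cN e_i$ and $B^1_a\in e_j\cN e'_i$, let $n\ge2$, and let $\cO$ be a neighborhood of $0$ in $\cU$. There are elements $A_a(z)$, $B_a(z)$, $Z_a(z)$, $g_v(z)$ of $\cU[z]/(z^n)$, with coefficients in $e'_j\,\cU e_i$, $e_j\,\cU e'_i$, $k_i\,\cU k_j$, $e_v\,\cU e_v$ and with constant terms $A_a$, $B_a$, $\Lambda_a$, $e_v$ respectively, such that
\begin{equation}
\label{formal}
\sum_{s(a)=i}Z_a(z)g_j(z)B_a(z)=0,\qquad\sum_{t(a)=j}A_a(z)g_i(z)Z_a(z)=0,
\end{equation}
and such that all coefficients of $A_a(z)-A_a-zA^1_a$ and of $B_a(z)-B_a-zB^1_a$ are in $\cO$.}

\pf The constant term of \eqref{formal} is \eqref{first}. Let $1\le l<n$ and assume the coefficients of order $<l$ have been chosen. Denote the coefficients of order $l$ by a superscript $(l)$. The terms of order $l$ in \eqref{formal} are
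\[
\Theta'(Z^{(l)},g^{(l)})+S(A^{(l)},B^{(l)})+w,
\]
where $w\in\cD$ depends only on the coefficients already chosen. Provisionally let $(A^{(l)},B^{(l)})$ be $(A^1,B^1)$ if $l=1$ and zero if $l>1$. By Lemma~\ref{sec6.1} we can choose $Z^{(l)},g^{(l)}$ so that the displayed sum is as small in measure as we wish. Applying the right inverse of $S$ to this sum, we obtain a correction of $(A^{(l)},B^{(l)})$, with entries in $\cO$, after which the sum is zero.\qed

\subsection{}
\label{sec6.3} Let $\cK_n=\cK[z]/(z^n)$, which is a bimodule over $\cU[z]/(z^n)$. The deformed multiplier restricts the kernel of the deformed map $D$.

\head{Corollary} {\em With the notations of Proposition~{\em\ref{sec6.2}}, assume that $x_i\in e'_i\cK_ne_i$ and $y_j\in e_j\cK_ne'_j$ satisfy $D_{A(z),B(z)}(x,y)=0$. Then $x_ig_i(z)k_i=0$ for all $i$.}

\pf We omit the variable $z$ from $Z_a(z)$ and $g_v(z)$, and put $\wt A_a=A_a(z)g_i$ and $\wt B_a=g_jB_a(z)$. Multiplying the assumption by $g_j$ on the left and by $g_i$ on the right gives
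\[
\wt B_a(x_ig_i)+(g_jy_j)\wt A_a=0 .
\]
We use this equality in three ways: we compress it by $k_j$ and $k_i$, we multiply it by $Z_a$ on the left and sum over $s(a)=i$, and we multiply it by $Z_a$ on the right and sum over $t(a)=j$. With $\wt x_i=x_ig_ik_i$ and $\wt y_j=k_jg_jy_j$, and in view of \eqref{formal}, the results are
\[
k_j(\wt B_a\wt x_i+\wt y_j\wt A_a)k_i=0,\qquad\sum_{s(a)=i}Z_a\wt y_j\wt A_a=0,\qquad\sum_{t(a)=j}\wt B_a\wt x_iZ_a=0 .
\]
The constant terms of $\wt A,\wt B,Z$ are $A,B,\Lambda$. So if $(\wt x,\wt y)\ne0$, comparison with \eqref{theta} shows that its lowest non-zero coefficient is in the kernel of $\Theta$ for $\cH=\cK$. But $\Theta$ is an elementary map, and this kernel is zero by Proposition~\ref{sec5.2} and Lemma~\ref{sec2.3}.\qed

\section{The dimension count}
\label{sec7}

\subsection{}
\label{sec7.1} We now use the room left by $b<c$. Since $\tau(e'_v)=br'_v+(c-b)\delta_v$, we can write
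\[
e'_v=e''_v+f_v,\qquad\tau(e''_v)=br'_v,\qquad\tau(f_v)=(c-b)\delta_v>0,
\]
with $e''_v,f_v$ projections. Let $q\in\cM$ be a projection of trace $b$. As $\cM$ is a factor, there are partial isometries which identify $e_v$ with a sum of $r_v$ copies of $q$, and $e''_v$ with a sum of $r'_v$ copies of $q$. Under these identifications the scalar matrices $A^0_a,B^0_a$ of Lemma~\ref{sec3.3} become operators
\[
A^1_a\in e''_j\cM e_i,\qquad B^1_a\in e_j\cM e''_i .
\]
We choose the algebra $\cN$ of section~\ref{sec6} so that it also contains these partial isometries. Put
\begin{align*}
\cX&=\bigoplus_ie'_i\cK e_i\oplus\bigoplus_je_j\cK e'_j,\\
\cX''&=\bigoplus_ie''_i\cK e_i\oplus\bigoplus_je_j\cK e''_j\subset\cX,\\
\cY&=\bigoplus_ae_j\cK e_i,
\end{align*}
and let $\cX_n,\cX''_n,\cY_n$ be the corresponding modules with $\cK_n$ in place of $\cK$. Let further
\[
\lambda=\dim\cY,\qquad\kappa=\sum_i\tau(f_i)\tau(k_i).
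\]
On $\cX''$ the map $D_{A^1,B^1}$ is $D_{A^0,B^0}\otimes\id_{q\cK q}$. Hence it maps $\cX''$ onto $\cY$.

\subsection{The lower bound}
\label{sec7.2}

Fix $n\ge2$. The pencil $D_{A,B}+zD_{A^1,B^1}:\cX''_n\to\cY_n$ has rank at least $(n-1)\lambda$. Indeed, the coefficients $\eta_1,\dots,\eta_{n-1}$ of the image of $\sum_lz^l\zeta_l$ can be prescribed: we take $\zeta_{n-1}=0$ and solve
\[
D_{A^1,B^1}\zeta_{l-1}=\eta_l-D_{A,B}\zeta_l
\]
successively for $l=n-1,\dots,1$.

Apply Proposition~\ref{sec6.2} to $A^1,B^1$ and put $D(z)=D_{A(z),B(z)}$. Since the rank is lower semicontinuous, we may choose $\cO$ so small that
\begin{equation}
\label{lower}
\dim D(z)\cX''_n\ge(n-1)\lambda-1 .
\end{equation}

\subsection{The upper bound}
\label{sec7.3}

Consider the map
\[
\Delta:\cX_n\to\bigoplus_if_i\cK_nk_i,\qquad\Delta(x,y)=(f_ix_ig_i(z)k_i)_i .
\]
The constant term of $g_i(z)$ is $e_i$, so $g_i(z)$ is invertible in its corner. Thus $\Delta$ is onto and has rank $n\kappa$. Its kernel contains $\cX''_n$, and by Corollary~\ref{sec6.3} it also contains $\ker D(z)$. Therefore
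\begin{align*}
\dim D(z)\cX''_n&\le\dim\ker\Delta-\dim\ker D(z)\\
&=\dim D(z)\cX_n-n\kappa\le n\lambda-n\kappa .
\end{align*}
Comparing with \eqref{lower} we get $n\kappa\le\lambda+1$. The numbers $\kappa$ and $\lambda$ do not depend on $n$, so $\kappa=0$. Since $\tau(f_i)>0$, all $k_i$ are zero, and by \ref{sec4.3} we have $R=0$. This proves Proposition~\ref{sec3.4} and with it Theorem~\ref{sec3.1}.\qed

\section{Intersections on the Grassmannian}
\label{sec8}

\subsection{Schubert varieties}
\label{sec8.1}

A flag of length $n$ in $\cM$ is a chain of projections $E=(E_1\le\dots\le E_n=1)$ with $\tau(E_l)=l/n$. If $I=\{I(1)<\dots<I(r)\}\subset\{1,\dots,n\}$, the Schubert variety $S(E,I)$ is, as in \cite{BCDLT}, the set of projections $p$ such that
\[
\tau(p)=r/n,\qquad\tau(p\wedge E_{I(l)})\ge l/n\quad(1\le l\le r).
\]
By $[I]$ we denote the cohomology class of the corresponding Schubert variety in the Grassmannian of $r$-planes in $\bC^n$.

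\head{Theorem} {\em Let $M$ be any $II_1$-factor and let $E^1,\dots,E^d$ be flags of length $n$ in $M^{\omega}$. If $I_1,\dots,I_d$ are subsets of $\{1,\dots,n\}$ of cardinality $r$ such that $[I_1]\cdots[I_d]\ne0$, then
\[
S(E^1,I_1)\cap\dots\cap S(E^d,I_d)\ne\emptyset .
\]
In particular this holds for three flags whenever the Littlewood--Richardson coefficient is positive.}

\pf Let $\Gamma$ have a central vertex $o$ and $d$ arms
\[
(k,1)\to(k,2)\to\dots\to(k,r)\to o\qquad(1\le k\le d).
\]
Put $\delta_o=n$, $\alpha_o=r$, $\delta_{(k,l)}=I_k(l)$ and $\alpha_{(k,l)}=l$. A complex representation with injective arrows gives $d$ partial flags in $\bC^n$. Since the product of the classes is non-zero, the Schubert varieties of these flags have a common point $V$ (see \cite{F}). Along the $k$-th arm we can then choose successively, for $l=1,\dots,r$, increasing subspaces of dimension $l$ in the intersections of $V$ with the flag. This is a subrepresentation of dimension $\alpha$, so $\alpha\hookrightarrow\delta$.

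Now apply Theorem~\ref{sec3.1} with $c=1/n$, $h_o=1$, $h_{(k,l)}=E^k_{I_k(l)}$ and $T_a=h_{s(a)}$. We get $p_{(k,l)}\le p_o\wedge E^k_{I_k(l)}$ and $\tau(p_{(k,l)})=l/n$. So $p_o$ is in the intersection.\qed

\head{Remark} Every tracial von~Neumann algebra embeds in a $II_1$-factor with preservation of the trace. Hence, for every Horn triple, the projection required in property $P_n$ of \cite{CD} exists after an enlargement of the algebra.

\subsection{Common zero corners}
\label{sec8.2}

The next corollary is the example mentioned in the introduction.

\head{Corollary} {\em If $d\ge2$ and $T_1,\dots,T_d\in M^{\omega}$, there are projections $p,q\in M^{\omega}$ of trace $2/(d+2)$ such that $qT_ap=0$ for $1\le a\le d$.}

\pf We use the quiver with one source, one sink and $d$ arrows, with $\delta=(d+2,d+2)$ and $\alpha=(2,d)$. To see that $\alpha\hookrightarrow\delta$ it suffices to find $A^0,B^0$ such that $D_{A^0,B^0}$ is onto, since the projection in the proof of Lemma~\ref{sec3.3} is then a submersion at one point.

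Let $\epsilon_1,\dots,\epsilon_d$ be the basis of $\bC^d$ and let $U,V\in\fM_d$ be unitaries with $UV=\zeta VU$, where $\zeta$ is a primitive $d$-th root of unity. Let $A^0_a$ have the columns $\epsilon_a,U^t\epsilon_a$ and let $B^0_a$ have the rows $\epsilon_a^t,\epsilon_a^tV$. If $x$ has columns $x_1,x_2$ and $y$ has rows $y_1^t,y_2^t$, then $D_{A^0,B^0}(x,y)=0$ means
\[
x_1+y_1=x_2+Uy_1=Vx_1+y_2=Vx_2+Uy_2=0 .
\]
This gives $(UV-VU)y_1=0$, so $y_1=0$ and then $(x,y)=0$. Domain and target both have dimension $4d$, hence the map is onto. We conclude by Theorem~\ref{sec3.1} with $c=1/(d+2)$.\qed

\subsection{Eigenvalues on the fully matricial Grassmannian}
\label{sec8.3}

A point $\sigma$ of the Grassmannian $Gr_n(\cM)$ of \cite{V3} is the submodule generated by a column $\binom{\beta_1}{\beta_2}$ of an invertible $2\times2$ matrix over $\fM_n(\cM)$. Passing to the range projection $[\sigma]$ of this column identifies $Gr_n(\cM)$ with the projections in $\fM_{2n}(\cM)$ on which $\Tr\otimes\tau$ equals $n$. For $\pi\in Gr_1(\cM)$ define the multiplicity
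\[
\nu(\sigma,\pi)=(\Tr\otimes\tau)([\sigma]\wedge[\pi\oplus\dots\oplus\pi]),
\]
with $n$ summands. It vanishes when $\sigma$ is in the Grassmannian resolvent set of $\pi$. If $\sigma$ and $\pi$ are the graphs of $A\in\fM_n(\cM)$ and $X\in\cM$, it is the dimension of the kernel of $A-I_n\otimes X$. Thus part a) below is an analogue for $II_1$-factors of the existence problem for singular eigenvalues over skew fields (see \cite{C}), with the eigenvalue taken on the Grassmannian.

\head{Corollary} {\em a) For every $\sigma\in Gr_n(\cM)$ there is $\pi\in Gr_1(\cM)$ such that $\nu(\sigma,\pi)\ge1$.

b) For any $\pi_1,\dots,\pi_{n^2}\in Gr_1(\cM)$ there is $\sigma\in Gr_n(\cM)$ such that $\nu(\sigma,\pi_k)\ge1$ for all $k$.}

\pf Matrix algebras over $\cM$ are again ultrapowers of $II_1$-factors, so the preceding results apply to them.

a) Use the quiver with one source, one sink and $n$ arrows, with $\delta=(n,2)$ and $\alpha=(1,1)$. Given $T_a:\bC^n\to\bC^2$, the determinant of the matrix with rows $wT_1,\dots,wT_n$ is a homogeneous polynomial of degree $n$ in the row vector $w\in\bC^2$. It has a non-trivial zero, and this shows that $\alpha\hookrightarrow\delta$.

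Now let $T_a\in\fM_{2,n}(\cM)$ consist of the $a$-th rows of $\beta_1$ and $\beta_2$. Theorem~\ref{sec3.1} gives projections $p\in\fM_n(\cM)$ and $[\pi]\in\fM_2(\cM)$, both of dimension $1$, with $T_ap=[\pi]T_ap$ for all $a$. So the column $\binom{\beta_1}{\beta_2}$, which is injective, maps the range of $p$ into that of $[\sigma]\wedge[\pi\oplus\dots\oplus\pi]$.

b) The $n$-planes in $\bC^{2n}$ which meet a given $n$-plane form the Schubert variety of $I=\{n,n+2,\dots,2n\}$. This is a hyperplane section of a projective variety of dimension $n^2$, so $[I]^{n^2}\ne0$. Complete each $[\pi_k\oplus\dots\oplus\pi_k]$ to a flag of length $2n$ and apply Theorem~\ref{sec8.1}.\qed

\section{The large $N$ limit}
\label{sec9}

\subsection{}
\label{sec9.1} Theorem~\ref{sec3.1} also says something about matrices, because it can be applied to a free product. Let $\alpha\hookrightarrow\delta$ and put $|\delta|=\sum_v\delta_v$. We view a complex representation $T^{(N)}$ of dimension $N\delta$, together with the projections $h_v^{(N)}$ onto the spaces at the vertices, as a tuple in $\fM_{N|\delta|}$ with the normalized trace $\tau$. Let $U_1^{(N)},U_2^{(N)}$ be independent Haar distributed unitary matrices of the same size. The next proposition shows that approximate subrepresentations are given by formulae which do not depend on $N$.

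\head{Proposition} {\em Assume that the tuples $(h^{(N)},T^{(N)})$ are uniformly bounded and converge in $*$-distribution, and let $\varepsilon>0$. There are noncommutative $*$-polynomials $F_v$ with the following property. With probability tending to $1$, the matrices $F_v(h^{(N)},T^{(N)},U^{(N)})$ are within $\varepsilon$ in $2$-norm of projections $p_v\le h_v^{(N)}$ such that
\[
|\tau(p_v)-\alpha_v/|\delta||<\varepsilon,\qquad\|(h^{(N)}_{t(a)}-p_{t(a)})T_a^{(N)}p_{s(a)}\|_2<\varepsilon .
\]}

\pf By asymptotic freeness (\cite{V1}, \cite{V2}) the tuples $(h^{(N)},T^{(N)},U^{(N)})$ converge in $*$-distribution, in probability, to the generators $(h,T,U)$ of the $II_1$-factor $M=W^*(h,T)*L(\mathbb F_2)$. Take approximate solutions in $M$ from Theorem~\ref{sec3.1}, and approximate them strongly and boundedly by self-adjoint polynomials $F_v=h_vF_vh_v$, using Kaplansky's theorem. In this way the quantities
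\[
\|F_v-F_v^2\|_4,\qquad|\tau(F_v)-\alpha_v/|\delta||,\qquad\|(h_{t(a)}-F_{t(a)})T_aF_{s(a)}\|_2
\]
can be made arbitrarily small. They are determined by finitely many moments, so they are also small for the matrices, with probability tending to $1$. Let $p_v$ be the spectral projection of the matrix $F_v$ for $[1/2,\infty)$. Then $|p_v-F_v|\le2|F_v-F_v^2|$, so $\|p_v-F_v\|_4$ is small, and the assertions follow from H\"older's inequality.\qed

\section*{Appendix: The energy in the case of matrices}

Let $\Gamma$ be bipartite, let $\alpha\hookrightarrow\delta$, and let $T$ be any complex representation of dimension $\delta$. Define $\cE$ as in \ref{sec4.1}, where now the $e_v$ are projections of rank $r_v$, the trace is the usual one, and no bounds are imposed on $P$ and $Q$. The zeros of $\cE$ correspond to the subrepresentations of dimension $\alpha$.

\head{Fact} Every local minimum of $\cE$ is a zero of $\cE$.

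\pf At a local minimum \eqref{euler} holds, since it expresses that $P$ and $Q$ are critical. The arguments of \ref{sec4.3}, of section~\ref{sec5} and of \ref{sec6.1} apply without change, and in finite dimensions $\Theta'$ is onto. So no corrections are needed in the proof of Proposition~\ref{sec6.2}, and \eqref{formal} can be solved in formal power series with $A(z)=A+zA^0$ and $B(z)=B+zB^0$.

Put $\Lambda_a(z)=g_i(z)Z_a(z)g_j(z)$. By \eqref{formal}, the functional $\xi\to\sum_a\Tr(\Lambda_a(z)\xi_a)$ vanishes on the range of $D_{A,B}+zD_{A^0,B^0}$. This pencil is surjective over the field $\bC((z))$, because its leading coefficient is surjective. Hence $\Lambda(z)=0$. In particular $\Lambda=0$, and by \ref{sec4.3} we get $P=Q=R=0$.\qed

\begin{thebibliography}{21}

\bibitem{AF} A. Andreotti and T. Frankel, The Lefschetz theorem on hyperplane sections, Ann. of Math. {\bf 69} (1959), 713--717.

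\bibitem{Be} P. Belkale, Geometric proofs of Horn and saturation conjectures, J. Algebraic Geom. {\bf 15} (2006), 133--173.

\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li and D. Timotin, Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor, J. Funct. Anal. {\bf 258} (2010), 1579--1627.

\bibitem{BL} H. Bercovici and W. S. Li, Inequalities for eigenvalues of sums in a von Neumann algebra, Operator Theory: Adv. and Appl. {\bf 127} (2001), 113--126.

\bibitem{Bo} R. Bott, On a theorem of Lefschetz, Michigan Math. J. {\bf 6} (1959), 211--216.

\bibitem{C} P. M. Cohn, Skew Fields: Theory of General Division Rings, Cambridge University Press, 1995.

\bibitem{CD} B. Collins and K. Dykema, On a reduction procedure for Horn inequalities in finite von Neumann algebras, arXiv:0711.3930.

\bibitem{FH} J. Fang and D. Hadwin, A note on the invariant subspace problem relative to a type $II_1$ factor, arXiv:0808.0049.

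\bibitem{F} W. Fulton, Young Tableaux, Cambridge University Press, 1997.

\bibitem{G} P. A. Griffiths, Hermitian differential geometry, Chern classes, and positive vector bundles, Global Analysis (Papers in Honor of K. Kodaira), University of Tokyo Press, 1969, pp.~185--251.

\bibitem{HS} U. Haagerup and H. Schultz, Invariant subspaces for operators in a general $II_1$-factor, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 109} (2009), 19--111.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, MIP$^*$ = RE, arXiv:2001.04383.

\bibitem{L} W. L\"uck, $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory, Springer, 2002.

\bibitem{MS} A. Montanari and E. Subag, Solving systems of random equations via first and second-order optimization algorithms, arXiv:2306.13326.

\bibitem{N} E. Nelson, Notes on non-commutative integration, J. Funct. Anal. {\bf 15} (1974), 103--116.

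\bibitem{P1} S. Popa, Free-independent sequences in type $II_1$ factors and related problems, Ast\'erisque (1995), no.~232, 187--202.

\bibitem{P2} S. Popa, Independence properties in subalgebras of ultraproduct $II_1$ factors, J. Funct. Anal. {\bf 266} (2014), 5818--5846.

\bibitem{S} A. Schofield, General representations of quivers, Proc. London Math. Soc. (3) {\bf 65} (1992), 46--64.

\bibitem{V1} D. V. Voiculescu, Limit laws for random matrices and free products, Invent. Math. {\bf 104} (1991), 201--220.

\bibitem{V2} D. V. Voiculescu, A strengthened asymptotic freeness result for random matrices with applications to free entropy, International Math. Res. Notices (1998), no.~1, 41--63.

\bibitem{V3} D. V. Voiculescu, Free analysis questions II: the Grassmannian completion and the series expansions at the origin, J. Reine Angew. Math. {\bf 645} (2010), 155--236.

\end{thebibliography}
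\end{document}
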